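\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsfonts,amssymb,amsthm,amsmath,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{nul}{}[section]
\theoremstyle{definition}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{rec}[nul]{Recollection}
\newtheorem{defn}[nul]{Definition}
\theoremstyle{plain}
\newtheorem{corr}[nul]{Corollary}
\newtheorem{ques}[nul]{Question}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prop}[nul]{Proposition}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\title{The Segal conjecture for large objects and the nonvanishing of stable cohomotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a nonvanishing theorem for the cohomology theories that satisfy the Segal conjecture. Let $Z$ be a bounded-below, $p$-complete spectrum satisfying it for all finite $p$-groups, for example one with $I$-complete homology. Then, for arbitrary spectra $X$ and $Y$,
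\[
\map(X,\bb S_p)\neq0\ \text{ and }\ \map(Y,Z)\neq0
\quad\Longrightarrow\quad
\map(X\otimes Y,Z)\neq0 .
\]
The proof rests on a convergence theorem for the Goodwillie tower of $\Sigma^\infty\Omega^\infty$ at nonconnective spectra. As an application, we prove the Dichotomy Conjecture of Hovey and Palmieri for every tensor multiple of the Brown--Comenetz dual of such a $Z$ with finite homotopy groups.
\end{abstract}

\tableofcontents

\section{Introduction}

The Segal conjecture, proved by Carlsson \cite{Car}, determines the stable cohomotopy of the classifying space of a finite group. For other infinite complexes, the best-known results on stable cohomotopy are vanishing theorems. Writing $\bb S_p$ for the $p$-complete sphere, the mapping spectrum $\map(X,\bb S_p)$ is zero in each of the following cases:

\begin{enumerate}
\item $X$ is bounded above, by work of Margolis and Lin \cite{Mar,Lin}.
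\item $X$ is $MU$ or $BP$, by work of Ravenel \cite{Rav}.
\item $X=\Sigma^\infty B$ for a simply connected $p$-finite space $B$, by a theorem of Lee (see \cite{Yuan}).
\end{enumerate}

Nonvanishing is harder to propagate. A nonzero map $X\to\bb S_p$ is often zero in $MU$-homology, its products with other maps may vanish, and it need not be divisible by any map that is nonzero in homology. This leads to the following question.

\begin{ques}\label{ques:main}
Suppose that $\map(X,\bb S_p)\neq0$. Which other cohomology theories must be nonzero on $X$? Which of them remain nonzero on a spectrum $Y$ after it is tensored with $X$?
\end{ques}

The expected answer comes from the \emph{Dichotomy Conjecture} \cite{Hov}, \cite[\S7]{HP}. It asserts that every $p$-local spectrum $E$ has either a nonzero finite acyclic or a nonzero finite local. Equivalently, a spectrum with nonzero $p$-adic cohomotopy should have Bousfield class at least that of some nonzero finite spectrum. The conjecture is known when $E$ is a ring spectrum, and when $E\otimes\bb F_p\neq0$ \cite{Hov,HP}. These cases do not reach spectra such as Brown--Comenetz duals, which may satisfy $E\otimes E=0$.

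We approach Question~\ref{ques:main} through the Segal conjecture for large objects.

\begin{defn}\label{defn:segal}
A \emph{Segal spectrum} is a bounded-below, $p$-complete spectrum $Z$ whose $p$-completed inflation is a Borel complete genuine $G$-spectrum for every finite $p$-group $G$.
\end{defn}

Carlsson's theorem says that $\bb S_p$ is a Segal spectrum. Burklund and Subramanian \cite{BS} found a large supply of infinite examples for $G=C_p$, and Subramanian extended their result to all $p$-groups. Here $I$ is the augmentation ideal of the Steenrod algebra.

\begin{thm}[{\cite[Theorem~3.14]{Sub}}]\label{thm:sub}
A bounded-below, $p$-complete spectrum $Z$ with $H_*(Z;\bb F_p)\cong\lim_n H_*(Z;\bb F_p)/I^n$ is a Segal spectrum.
\end{thm}

Our main result answers both parts of Question~\ref{ques:main} for all Segal spectra. No finiteness or connectivity is required of $X$ or $Y$.

\begin{thm}\label{thm:main}
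(See Theorem~\ref{thm:nonvanishing}.) Let $Z$ be a Segal spectrum. If $\map(X,\bb S_p)\neq0$ and $\map(Y,Z)\neq0$, then
\[
\map(X\otimes Y,Z)\neq0 .
\]
In particular, a spectrum with nonzero $p$-adic cohomotopy admits a nonzero map to some shift of each nonzero Segal spectrum.
\end{thm}

Let $\bb I$ be the Brown--Comenetz dual of the $p$-local sphere, and put $\bb IZ=\map(Z,\bb I)$. We write $\langle E\rangle$ for the Bousfield class of $E$.

\begin{thm}\label{thm:intro-dichotomy}
(See Theorem~\ref{thm:dichotomy} and Proposition~\ref{prop:no-max}.) Consider the nonzero spectra $E=Y\otimes\bb IZ$, where $Y$ is arbitrary and $Z$ is a Segal spectrum with finite homotopy groups.
\begin{enumerate}
\item Each of them has a nonzero finite local, and so satisfies the Dichotomy Conjecture.
\item Their Bousfield classes have a least member, namely $\langle\bb I\rangle$, and no maximal member.
\end{enumerate}
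\end{thm}

The proof of Theorem~\ref{thm:main} replaces a map $X\to\bb S/p$ by the induced map on $\Sigma^\infty\Omega^\infty$. This turns a nonzero homotopy class into the inclusion of a summand. The Goodwillie tower $\{P_n\}$ of $\Sigma^\infty\Omega^\infty$ then expresses the result through extended powers, to which the Segal conjecture applies. The spectra that arise are not connective, so we need the following convergence theorem.

\begin{thm}\label{thm:intro-convergence}
(See Theorem~\ref{thm:convergence}.) Let $A$ be a bounded-below spectrum whose homotopy groups are finite $p$-groups. For every bounded-below spectrum $Z$, the map
\[
(\Sigma^\infty\Omega^\infty A\otimes Z)^\wedge_p\longrightarrow\lim_n\,(P_nA\otimes Z)^\wedge_p
\]
is an equivalence.
\end{thm}

\begin{rmk}
Dwyer and Palmieri \cite{DP} proved that the analogue of $\langle\bb I\rangle$ is the least nonzero Bousfield class over an infinite truncated polynomial algebra. Their argument uses a tensor decomposition of the ring, which is not available for the sphere.

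The case $Z=\bb S_p$ of Theorem~\ref{thm:main} says that the $\bb I$-local category has exactly two Bousfield classes. This case is asserted by Wolcott \cite{Wol}, and we do not use his argument. Note that it does not follow formally from $\langle\bb I\rangle\leq\langle\bb F_p\rangle$: the spectra $\bb S$ and $\bb F_p$ have the same class $\bb F_p$-locally, but different classes $\bb I$-locally. To our knowledge, Theorems~\ref{thm:main} and~\ref{thm:intro-dichotomy} are new for general $Z$, and Proposition~\ref{prop:no-max} shows that they do not reduce to the case of the sphere.

The homology spectral sequence of $\{P_nA\}$ was studied at $p=2$ by Kuhn and McCarty \cite{KM}, including nonconnective Eilenberg--MacLane spectra. Our proof of Theorem~\ref{thm:intro-convergence} uses the known principle that polynomial functors commute with finite totalizations; compare \cite{BM,BGMN}.
\end{rmk}

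\begin{rmk}
We fall short of the full Dichotomy Conjecture. We also do not prove that $\langle\bb I\rangle$ is minimal in the whole Bousfield lattice, as Hovey and Palmieri expect, since a class below $\langle\bb I\rangle$ is not known to be a tensor multiple of $\bb I$. For a general bounded-below $Z$, we obtain only the weaker Proposition~\ref{prop:general}.
\end{rmk}

\subsection*{Organisation of the paper}

Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:main} proves the convergence theorem, shows that extended powers of finite spectra are local for a Segal spectrum, and deduces Theorem~\ref{thm:main}. Section~\ref{sec:applications} contains the applications to Bousfield classes and to the cohomology of $p$-finite spaces.

\section{Preliminaries}\label{sec:prelim}

Fix a prime $p$. Homology, cohomology and cochains $C^*$ have coefficients in $\bb F_p$. Tensor products are taken in spectra, and $p$-completions are written explicitly. The dual of a finite spectrum $K$ is $K^\vee$.

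\subsection{Locality and duality}

Let $Z$ be a spectrum. We call $X$ \emph{$Z$-acyclic} if $\map(X,Z)=0$. We call $N$ \emph{$Z$-local} if $\map(X,N)=0$ for every $Z$-acyclic $X$. This is the cohomological notion; homological locality appears only in Section~\ref{sec:dichotomy}.

\begin{enumerate}
\item The $Z$-acyclic spectra are closed under colimits and shifts, and therefore under tensoring with any spectrum.
\item The $Z$-local spectra include $Z$. They are closed under limits, shifts, extensions, retracts, and tensoring with finite spectra.
\item If the homotopy groups of $Z$ are finite $p$-groups, then $\bb I\bb IZ\simeq Z$. It follows that
\begin{equation}\label{eq:duality}
X\otimes\bb IZ=0\iff\map(X,Z)=0 .
\end{equation}
It also follows that $Z$ receives no phantom maps: a nonzero map $X\to Z$ remains nonzero on some finite spectrum mapping to $X$.
\item Since $\map(X,\bb S_p)$ is $p$-complete, it vanishes if and only if $\map(X,\bb S/p)$ does. As $\bb I$ is $p$-power torsion, \eqref{eq:duality} gives
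\begin{equation}\label{eq:cohomotopy}
X\otimes\bb I=0\iff\map(X,\bb S_p)=0 .
\end{equation}
\end{enumerate}

\subsection{Genuine equivariant spectra}

Let $G$ be a finite group, $i:\Sp\to\Sp^G$ the inflation, and $W_K=N_G(K)/K$. We use the following standard facts.

\begin{enumerate}
\item For $M\in\Sp^G$, isotropy separation gives a finite filtration of $M^G$. Its quotients are the spectra $(\Phi^KM)_{hW_K}$, one for each conjugacy class of subgroups $K\leq G$.
\item If $M$ is compact, then $\Phi^KM$ is a compact genuine $W_K$-spectrum. Moreover $\Phi^K(M\otimes iZ)\simeq\Phi^KM\otimes Z$, with trivial action on $Z$.
\item Tensoring with a compact $G$-spectrum commutes with $p$-completion and with Borel completion. Hence, if $G$ is a $p$-group, $M$ is compact and $Z$ is a Segal spectrum, then
\begin{equation}\label{eq:segal}
\bigl((M\otimes iZ)^G\bigr)^\wedge_p\simeq(M\otimes Z)^{hG}.
\end{equation}
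\end{enumerate}

\subsection{The Goodwillie tower}

Write $D_jX=(X^{\otimes j})_{h\Sigma_j}$.

\begin{rec}[\cite{Goo,AK}]\label{rec:tower}
The Goodwillie tower of $\Sigma^\infty\Omega^\infty:\Sp\to\Sp$ consists of functors $P_n$ and compatible natural maps $\Sigma^\infty\Omega^\infty X\to P_nX$. We have $P_0=0$, and for every spectrum $X$ there is a natural fiber sequence
\[
D_nX\longrightarrow P_nX\longrightarrow P_{n-1}X .
\]
If $X$ is $1$-connective, then the connectivity of $\Sigma^\infty\Omega^\infty X\to P_nX$ tends to infinity with $n$.
\end{rec}

Let $S^1_\bullet=\Delta^1/\partial\Delta^1$ be the simplicial circle. For a pointed space $B$, the cosimplicial space $\operatorname{Map}_*(S^1_\bullet,B)$ is coaugmented by $\Omega B$ and equals $B^q$ in degree $q$.

\begin{rec}[Eilenberg--Moore, \cite{Dw}]\label{rec:EM}
Let $B$ be a pointed space with finitely many components, all of whose homotopy groups are finite $p$-groups. Then
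\[
\bigl|C^*\operatorname{Map}_*(S^1_\bullet,B)\bigr|\simeq\bb F_p\otimes_{C^*B}\bb F_p\longrightarrow C^*(\Omega B)
\]
is an equivalence. Dwyer's theorem gives this for connected $B$, because a finite $p$-group acts nilpotently on $\bb F_p$-vector spaces. In general $C^*B$ is a finite product over the components, and the tensor product sees only the factor of the base point.
\end{rec}

We end this section with a variant of \cite[Lemma~3.10]{Sub}, proved in the same way.

\begin{lem}\label{lem:tower}
Let $\{T_n\}$ be a tower of bounded-below spectra such that $\{H_d(T_n)\}_n$ is pro-zero for each $d$. Then $\lim_n(T_n\otimes Z)^\wedge_p=0$ for every bounded-below $Z$.
\end{lem}

\begin{proof}
The spectra $M$ with $\lim_n(T_n\otimes M)=0$ are closed under shifts and extensions. They include the Eilenberg--MacLane spectrum of any $\bb F_p$-vector space $V$, since the towers $\{H_d(T_n)\otimes V\}_n$ are pro-zero. They therefore include each $\tau_{\leq m}(Z/p^k)$. As $T_n$ is bounded below, we have
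\[
(T_n\otimes Z)^\wedge_p\simeq\lim_k\lim_m\,T_n\otimes\tau_{\leq m}(Z/p^k).
\]
The claim follows by taking the limit over $n$ first.
\end{proof}

\section{Nonvanishing for large objects}\label{sec:main}

\subsection{Convergence at nonconnective spectra}

The idea is to resolve a spectrum $A$ by sums of copies of $\Sigma A$, for which the tower converges better. Define
\[
A^\bullet:=\map(\Sigma^\infty S^1_\bullet,\Sigma A).
\]
This cosimplicial spectrum is coaugmented by $A$, and $A^q\simeq(\Sigma A)^{\oplus q}$. Its underlying cosimplicial space is $\operatorname{Map}_*(S^1_\bullet,\Omega^\infty\Sigma A)$.

\begin{lem}\label{lem:finite-tot}
For every spectrum $A$ and all $m\geq n$, the map $P_nA\to\Tot_mP_n(A^\bullet)$ is an equivalence.
\end{lem}

\begin{proof}
The functor $\Tot_m$ is exact. By Recollection~\ref{rec:tower}, it is therefore enough to treat $D_j$ for $1\leq j\leq m$. Since $\Tot_m$ can be computed as a finite limit, it commutes with the exact functor $(-)_{h\Sigma_j}$. We are reduced to the map $A^{\otimes j}\to\Tot_m(A^\bullet)^{\otimes j}$.

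Each $S^1_q$ is a finite pointed set, so
\[
(A^\bullet)^{\otimes j}\simeq\map\bigl(\Sigma^\infty(S^1_\bullet)^{\wedge j},(\Sigma A)^{\otimes j}\bigr).
\]
The simplicial set $(S^1_\bullet)^{\wedge j}$ realizes to $S^j$ and has no nondegenerate simplices above dimension $j$. For $m\geq j$, the partial totalization is thus $\map(\Sigma^\infty S^j,(\Sigma A)^{\otimes j})$, and the coaugmentation identifies this with $A^{\otimes j}$.
\end{proof}

\begin{thm}\label{thm:convergence}
Let $A$ be a bounded-below spectrum whose homotopy groups are finite $p$-groups.
\begin{enumerate}
\item The map $\colim_nH^*(P_nA)\to H^*(\Sigma^\infty\Omega^\infty A)$ is an isomorphism.
\item For every bounded-below $Z$, the map $(\Sigma^\infty\Omega^\infty A\otimes Z)^\wedge_p\to\lim_n(P_nA\otimes Z)^\wedge_p$ is an equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
Put $P_n^+=\bb S\oplus P_n$, so that there are natural maps $\Sigma^\infty_+\Omega^\infty A\to P_n^+A$. Define
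\[
\mathcal C(A):=\colim_nC^*(P_n^+A).
\]
Assertion (1) says that $\mathcal C(A)\to C^*(\Omega^\infty A)$ is an equivalence. We prove it for $k$-connective $A$ by descending induction on $k$. For $k\geq1$ it follows from Recollection~\ref{rec:tower}.

Let $A$ be $k$-connective, and assume the assertion for $(k+1)$-connective spectra. Lemma~\ref{lem:finite-tot} also holds for $P_n^+$, since the additional summand is constant. The exact functor $C^*$ carries $\Tot_m$ to the $m$-skeleton of the geometric realization. Letting first $m$ and then $n$ tend to infinity, we find that the top map in the square
\[
\begin{array}{ccc}
|\mathcal C(A^\bullet)|&\longrightarrow&\mathcal C(A)\\
\big\downarrow&&\big\downarrow\\
|C^*(\Omega^\infty A^\bullet)|&\longrightarrow&C^*(\Omega^\infty A)
\end{array}
\]
is an equivalence. Each $A^q$ is $(k+1)$-connective with finite $p$-groups as homotopy groups, so the left map is an equivalence by induction. The bottom map is an equivalence by Recollection~\ref{rec:EM}, applied to $B=\Omega^\infty\Sigma A$. This proves (1).

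For (2), let $T_n$ be the cofiber of $\Sigma^\infty\Omega^\infty A\to P_nA$. The spectra $\Sigma^\infty\Omega^\infty A$ and $D_jA$ are bounded below with finite-dimensional homology in each degree, so the same holds for $T_n$. By (1), $\colim_nH^d(T_n)=0$ for each $d$. Finite-dimensionality then shows that $\{H_d(T_n)\}_n$ is pro-zero, and Lemma~\ref{lem:tower} applies.
\end{proof}

\subsection{Locality of extended powers}

The spectra $D_jF$ are infinite complexes even when $F$ is finite. The Segal conjecture lets us nevertheless build $D_jF\otimes Z$ from $Z$ by limits.

\begin{lem}\label{lem:orbits}
Let $Z$ be a Segal spectrum, $G$ a finite $p$-group, and $M$ a compact genuine $G$-spectrum. Then $(M_{hG}\otimes Z)^\wedge_p$ is $Z$-local.
\end{lem}

\begin{proof}
We use induction on $|G|$. By \eqref{eq:segal}, the spectrum $((M\otimes iZ)^G)^\wedge_p$ is a limit of copies of the underlying spectrum of $M\otimes Z$. Since $M$ has finite underlying spectrum, this limit is $Z$-local. It also has a finite filtration with quotients
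\[
\bigl((\Phi^KM)_{hW_K}\otimes Z\bigr)^\wedge_p .
\]
For $K\neq1$ we have $|W_K|<|G|$, so these quotients are $Z$-local by induction. The one remaining quotient, for $K=1$, must then be $Z$-local as well.
\end{proof}

\begin{prop}\label{prop:local}
Let $Z$ be a Segal spectrum and $F$ a finite spectrum. Then $(D_jF\otimes Z)^\wedge_p$ and $(P_nF\otimes Z)^\wedge_p$ are $Z$-local for all $j,n\geq1$.
\end{prop}

\begin{proof}
Let $G\leq\Sigma_j$ be a Sylow $p$-subgroup. By the transfer, $(D_jF\otimes Z)^\wedge_p$ is a retract of $((F^{\otimes j})_{hG}\otimes Z)^\wedge_p$. Write $F=\Sigma^{-k}\Sigma^\infty K$ with $K$ a finite pointed complex. Then $F^{\otimes j}$ underlies the compact genuine $G$-spectrum $S^{-k\bb R^j}\otimes\Sigma^\infty K^{\wedge j}$, where $\bb R^j$ is the permutation representation. Lemma~\ref{lem:orbits} proves the claim for $D_jF$. The claim for $P_nF$ follows by extensions.
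\end{proof}

\subsection{Proof of the main theorem}

We first prove a statement valid for every bounded-below, $p$-complete target.

\begin{prop}\label{prop:general}
Suppose that $\map(X,\bb S_p)\neq0$. There is a finite spectrum $F$ with the following property. For every bounded-below, $p$-complete $Z$ and every $Y$ with $\map(Y,Z)\neq0$, there is $j\geq1$ such that
\[
\map\bigl(X\otimes Y,(D_jF\otimes Z)^\wedge_p\bigr)\neq0 .
\]
\end{prop}

\begin{proof}
The argument has three steps.

\medskip\noindent
\textbf{Step 1: a homotopy class that factors through $X$.}
After shifting $X$, choose a nonzero map $X\to\bb S/p$. It is not phantom, so there is a finite spectrum $X_0$ with a map $X_0\to X$ for which the composite to $\bb S/p$ is nonzero. Put
\[
X':=X_0^\vee\otimes X,\qquad F:=X_0^\vee\otimes\bb S/p .
\]
By adjunction we obtain $\xi\in\pi_0X'$ and $f:X'\to F$ with $\alpha:=f\xi\neq0$. The spectrum $F$ is finite, and its homotopy groups are finite $p$-groups.

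Regard $\xi$ as a pointed map $S^0\to\Omega^\infty X'$. Let $\chi:\Omega^\infty F\to S^0$ send the component of $\alpha$ to the non-base point and all other components to the base point. This map is pointed because $\alpha\neq0$, and
\begin{equation}\label{eq:split}
\chi\circ\Omega^\infty f\circ\xi\simeq\mathrm{id}_{S^0}.
\end{equation}

\medskip\noindent
\textbf{Step 2: a null map of towers.}
Suppose that the mapping spectrum in the statement vanishes for all $j\geq1$. Let $g:Y\to Z$ be any map. We will show that $g$ is null. Since the supposition is unchanged by shifting $Y$, this will give $\map(Y,Z)=0$.

Consider the towers
\[
U_n:=P_nX'\otimes Y,\qquad V_n:=(P_nF\otimes Z)^\wedge_p .
\]
By our supposition and Recollection~\ref{rec:tower}, $X\otimes Y$ is $V_n$-acyclic for each $n$. For $j\geq1$, the spectrum $D_jX'\otimes Y$ is a colimit of copies of $(X')^{\otimes j}\otimes Y$, which is a tensor multiple of $X\otimes Y$. It follows that
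\[
\map(U_m,V_n)=0\qquad\text{for all }m,n .
\]
The spectrum of maps of towers $\{U_n\}\to\{V_n\}$ is a limit of these mapping spectra, so it is zero. In particular, the map $\lim_nU_n\to\lim_nV_n$ induced by $f$ and $g$ is null.

\medskip\noindent
\textbf{Step 3: recovering $g$.}
Naturality of the Goodwillie tower gives a commutative square
\[
\begin{array}{ccc}
\Sigma^\infty\Omega^\infty X'\otimes Y&\xrightarrow{\ \Sigma^\infty\Omega^\infty f\otimes g\ }&(\Sigma^\infty\Omega^\infty F\otimes Z)^\wedge_p\\
\big\downarrow&&\big\downarrow\\
\lim_nU_n&\longrightarrow&\lim_nV_n .
\end{array}
\]
The right map is an equivalence by Theorem~\ref{thm:convergence}, and the bottom map is null by Step~2. Hence the top map is null. Precompose it with $\Sigma^\infty\xi\otimes Y$, and postcompose it with $(\Sigma^\infty\chi\otimes Z)^\wedge_p$. By \eqref{eq:split} and the $p$-completeness of $Z$, the resulting map $Y\to Z$ is $g$. Thus $g$ is null.
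\end{proof}

\begin{thm}\label{thm:nonvanishing}
Let $Z$ be a Segal spectrum. If $\map(X,\bb S_p)\neq0$ and $\map(Y,Z)\neq0$, then $\map(X\otimes Y,Z)\neq0$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:general}, $\map(X\otimes Y,(D_jF\otimes Z)^\wedge_p)\neq0$ for some finite $F$ and some $j\geq1$. The target is $Z$-local by Proposition~\ref{prop:local}. So $X\otimes Y$ is not $Z$-acyclic.
\end{proof}

\begin{corr}\label{corr:sphere-local}
Let $Z$ be a Segal spectrum and $Y$ any spectrum. If $N=\map(Y,Z)$ is nonzero, then $\bb S_p$ is $N$-local.
\end{corr}

\begin{proof}
If $X$ is $N$-acyclic, then $\map(X\otimes Y,Z)=0$. Theorem~\ref{thm:nonvanishing} forces $\map(X,\bb S_p)=0$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The Dichotomy Conjecture}\label{sec:dichotomy}

Recall that $\langle E\rangle\geq\langle E'\rangle$ means that $X\otimes E=0$ implies $X\otimes E'=0$. A \emph{finite local} of $E$ is a finite spectrum that receives no nonzero maps from any $X$ with $X\otimes E=0$.

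Segal spectra are closed under cofibers. So if $Z$ is a Segal spectrum with homology of finite type, then $Z/p$ is a Segal spectrum with finite homotopy groups. The homotopy groups of any such spectrum are $p$-groups, as it is $p$-complete.

\begin{thm}\label{thm:dichotomy}
Let $Z$ be a Segal spectrum with finite homotopy groups, let $Y$ be any spectrum, and put $E=Y\otimes\bb IZ$. If $E\neq0$, then $\langle E\rangle\geq\langle\bb I\rangle$, and $\bb S/p$ is a finite local of $E$.
\end{thm}

\begin{proof}
By \eqref{eq:duality}, $E\neq0$ means that $\map(Y,Z)\neq0$. Likewise, $X\otimes E=0$ means that $\map(X\otimes Y,Z)=0$. For such an $X$, Theorem~\ref{thm:nonvanishing} gives $\map(X,\bb S_p)=0$. Hence $\map(X,\bb S/p)=0$, and $X\otimes\bb I=0$ by \eqref{eq:cohomotopy}.
\end{proof}

The class $\langle\bb I\rangle$ is itself of this form, with $Y=\bb S$ and $Z=\bb S/p$. To finish the proof of Theorem~\ref{thm:intro-dichotomy}, we show that every such class lies strictly below another one. We use the following extension of Lee's theorem.

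\begin{rec}[{\cite[Theorems~4.4 and~4.5]{Sub}, building on \cite{Yuan}}]\label{rec:lee}
Let $Z$ be a Segal spectrum and $B$ a $p$-finite space. Then $Z^{\tau_{\leq1}B}\to Z^B$ is an equivalence.
\end{rec}

In particular, $\Sigma^\infty K(\bb F_p,n)$ is $Z$-acyclic for $n\geq2$. So is $\bb F_p\simeq\colim_n\Sigma^{-n}\Sigma^\infty K(\bb F_p,n)$. As $Z$ is $p$-complete, $\bb Z$ is then $Z$-acyclic, and hence so is every bounded-above spectrum.

\begin{prop}\label{prop:no-max}
Let $Z$ be a Segal spectrum with finite homotopy groups. There is a nonzero Segal spectrum $Z'$ with finite homotopy groups such that $\map(Z',Z)=0$. Consequently, for every $Y$,
\[
\langle Y\otimes\bb IZ\rangle<\langle\bb I(Z\oplus Z')\rangle .
\]
\end{prop}

\begin{proof}
We construct finite spectra $K_0=\bb S/p$ and $K_{r+1}=K_r\otimes C(g_r)$, where $C(g_r)$ is the cofiber of a map $g_r:W_r\to\bb S$ chosen as follows.

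Put $Q_r=(\tau_{\geq r+1}\bb S)^{\otimes2}$. The cofiber of $Q_r\to\bb S$ is an extension of two tensor multiples of $\tau_{\leq r}\bb S$, so it is $Z$-acyclic. Therefore every nonzero map $K_r\to\Sigma^dZ$ stays nonzero on $K_r\otimes Q_r$. There are finitely many maps $K_r\to\Sigma^dZ$ with $|d|\leq r$, and $Z$ receives no phantom maps. We can thus choose an $(r+1)$-connective finite skeleton $W_r$ of $Q_r$ such that each nonzero one stays nonzero on $K_r\otimes W_r$. Let $g_r$ be the composite $W_r\to Q_r\to\bb S$.

None of these nonzero maps extends over $K_{r+1}$. In other words, the restriction
\[
[K_{r+1},\Sigma^dZ]\longrightarrow[K_r,\Sigma^dZ]
\]
is zero for $|d|\leq r$. Hence $Z':=\colim_rK_r$ satisfies $\map(Z',Z)=0$.

The map $K_r\to K_{r+1}$ is $(r+1)$-connected. So $Z'$ is connective with finite $p$-groups as homotopy groups, and it is $p$-complete. Each $g_r$ has Adams filtration at least $2$, which gives a splitting $H_*C(g_r)\cong\bb F_p\oplus\Sigma H_*W_r$ of Steenrod modules. Thus $H_*Z'$ is a nonzero direct sum of finite modules, only finitely many of which are nonzero in any given degree. In each degree, $I^nH_*Z'$ therefore vanishes for large $n$. By Theorem~\ref{thm:sub}, $Z'$ is a Segal spectrum.

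Finally, $\langle Y\otimes\bb IZ\rangle\leq\langle\bb IZ\rangle\leq\langle\bb I(Z\oplus Z')\rangle$. The second inequality is strict, because \eqref{eq:duality} gives $Z'\otimes\bb IZ=0$ and $Z'\otimes\bb IZ'\neq0$.
\end{proof}

\begin{rmk}
Taking $Z=\bb S/p$ gives a Segal spectrum $Z'$ with trivial $p$-adic cohomotopy. It is not $\bb S_p$-local, so it cannot be built from $\bb S_p$ by limits. Nevertheless $\bb S_p$ is $Z'$-local, by Corollary~\ref{corr:sphere-local}.
\end{rmk}

\subsection{Cohomology of \texorpdfstring{$p$}{p}-finite spaces}

The convergence theorem also transports vanishing results from a Segal spectrum to suspension spectra of infinite loop spaces. In the next statement $F$ need not be connective, so it covers the spaces $\Omega^{\infty+k}(\bb S/p)$ for all $k$.

\begin{thm}\label{thm:loops}
Let $Z$ be a Segal spectrum, let $F$ be a finite spectrum whose homotopy groups are $p$-groups, and put
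\[
N:=(\Sigma^\infty_+\Omega^\infty F\otimes Z)^\wedge_p .
\]
Then $N$ is $Z$-local. In particular, $N^{\tau_{\leq1}B}\to N^B$ is an equivalence for every $p$-finite space $B$. If $Z=\bb S_p$, then $\map(X,N)=0$ for every $X$ with trivial $p$-adic cohomotopy, such as $MU$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:convergence}, $N\simeq Z\oplus\lim_n(P_nF\otimes Z)^\wedge_p$. This is $Z$-local by Proposition~\ref{prop:local}. By Recollection~\ref{rec:lee}, the cofiber of $\Sigma^\infty_+B\to\Sigma^\infty_+\tau_{\leq1}B$ is $Z$-acyclic, so it maps trivially to $N$. The last assertion is the definition of $\bb S_p$-locality.
\end{proof}

\end{document}
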